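# A short proof of the local mean-field limit for the Sun–Robert urn model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urns sit on a regular graph, and each urn, at rate one, scatters all its balls among its neighbours. Sun and Robert proved that the local empirical distributions converge to the solution of a McKean–Vlasov equation as the degree grows. We give a short, self-contained proof. Their truncation of the loads, exponential moments and restarts in time are replaced by one observation: any asymptotic bound on the error can be halved. The proof needs only second moments and works on every sequence of regular graphs of diverging degree.

## 1. The theorem

For each $N$, place $F_N$ balls in $N$ urns, which are the vertices of a simple regular graph of degree $h=h_N$. Write $j\sim k$ for adjacency. Each urn rings at rate 1. When urn $k$ rings in state $\ell=(\ell_1,\dots,\ell_N)$, its $\ell_k$ balls move independently, each going to $j\sim k$ with probability $p_{kj}(\ell)$.

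Let $L(t)$ be the state at time $t$. The local empirical distributions are
$$\Lambda_i^\ell=\frac1h\sum_{j\sim i}\delta_{\ell_j},\qquad \Lambda_i(t)=\Lambda_i^{L(t)}.$$
They belong to the set $M_1$ of probability measures on $\mathbb N=\{0,1,\dots\}$. We write
$$\|\sigma-\sigma'\|_{\rm tv}=\sup_{S\subset\mathbb N}\bigl(\sigma(S)-\sigma'(S)\bigr),\qquad \langle\sigma,f\rangle=\int f\,d\sigma,$$
and $I(x)=x$, $\nabla f(x)=f(x+1)-f(x)$. Limits are taken as $N\to\infty$. We make three assumptions.

**(H1)** $h\to\infty$.

**(H2)** There is a bounded function $\Psi:M_1\times\mathbb N\to[0,\infty)$, Lipschitz in its first argument for $\|\cdot\|_{\rm tv}$ uniformly in the second, such that $\langle\sigma,\Psi(\sigma,\cdot)\rangle=1$ for all $\sigma$ and
$$\varepsilon_N:=\max_{\ell}\max_{j\sim k}\bigl|h\,p_{kj}(\ell)-\Psi(\Lambda_k^\ell,\ell_j)\bigr|\to0 .$$

**(H3)** There are a constant $\beta>0$ and a possibly random $\Pi_0\in M_1$, with $\langle\Pi_0,I\rangle=\beta$ almost surely, such that
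$$\max_i\mathbb E\|\Lambda_i(0)-\Pi_0\|_{\rm tv}\to0 .$$
Moreover, $\sup_N\max_i\mathbb E L_i(0)^2<\infty$.

Define
$$\Omega_\sigma f(x)=\beta\Psi(\sigma,x)\nabla f(x)+f(0)-f(x).$$
The limit equation for $\Pi(t)\in M_1$ is
$$\langle\Pi(t),f\rangle=\langle\Pi_0,f\rangle+\int_0^t\langle\Pi(s),\Omega_{\Pi(s)}f\rangle\,ds\tag{1}$$
for all finitely supported $f$.

**Theorem.** *Under (H1)–(H3), equation (1) has a unique solution, and for every $T>0$,*
$$\max_i\ \mathbb E\Bigl(\sup_{t\le T}\|\Lambda_i(t)-\Pi(t)\|_{\rm tv}+\sup_{t\le T}|\langle\Lambda_i(t)-\Pi(t),I\rangle|\Bigr)\longrightarrow0 .$$

In particular, the laws converge in the Wasserstein distance $\overline{\mathcal W}_T$ of [1], which is the infimum over couplings of the expectation of the first term.

### Previous results

This is the main theorem of Sun and Robert [1, Theorem 2]. They work with circulant graphs and translation-invariant allocation rules, under stronger hypotheses:

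- Their Assumption T is (H1) together with the condition that only $o(h^2)$ vertices share a neighbour with a given vertex.
- Their Assumption A gives (H2).
- Their Assumption I requires a translation-invariant initial law, a uniformly bounded exponential moment, and $\mathbb E\|\Lambda_1(0)-\Pi_0\|_{\rm tv}\to0$ with $\Pi_0$ of mean $\beta$. This gives (H3).

When $\Pi_0$ is random, translation invariance must be understood jointly with $\Pi_0$. It is used that way in the proof of [1, Proposition 4], and otherwise the statement already fails at $t=0$ (see Section 3).

I know of no proof of the theorem other than the one in [1]. Related results cover a storage model with global interaction [2], queues on graphs with unit jumps [3], small simultaneous jumps with global interaction [4], and single-particle jumps on dense graphs [5]. None of them combines unbounded batches with slowly growing degree.

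### What is new

The difficulty is that the error $v_k=\|\Lambda_k-\Pi\|_{\rm tv}$ enters the dynamics multiplied by the unbounded load $L_k$. Sun and Robert truncate $L_k$ at a level $K$, which produces a Gronwall factor $e^{CKt}$. To beat this factor they propagate an exponential moment. That gives convergence on a short time interval, after which the argument is restarted.

We avoid all of these steps. If $v_k\le a$ for all $k$, then a neighbourhood average of $L_kv_k$ is at most $a$ times the local mean load, hence about $a\beta$. The same holds if $v_k\le a$ only up to an error that vanishes in $L^1$. This improves an asymptotic bound $a$ to $a/2$ on the whole of $[0,T]$ at once (Lemma 3). We start from the trivial bound $a=1$.

There are two smaller simplifications. We compare the arrival rate directly with its limit, in the single inequality (4). We also bound the martingale by counting balls rather than vertices, which removes the condition on second neighbourhoods.

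The martingale framework is classical [6]. Tracking the local mean alongside the total variation distance, and controlling multiple arrivals by a second moment, are ideas from [1]. The exponential weight in time is Bielecki's device [7]. Iterating a self-improving bound finitely many times is familiar from other subjects, such as random matrices [8]. The proof uses only textbook tools: Picard iteration, Dynkin's formula for finite Markov chains, and the inequalities of Gronwall and Doob.

## 2. Proof

**Notation.** Fix $T$. Choose $B\ge1$ that bounds $\Psi$, its Lipschitz constant, and all the numbers $hp_{kj}(\ell)$. This is possible by (H2). Constants $C$ do not depend on $N$ or on the test function.

Operations, suprema and inequalities on vectors $u=(u_i)_{i\le N}$ are coordinatewise, and scalars are identified with constant vectors. Put
$$(Au)_i=\frac1h\sum_{j\sim i}u_j,\qquad \|u\|_*=\max_i\mathbb E|u_i| .$$
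The operator $A$ preserves order, fixes constants, and satisfies $\|Au\|_*\le\|u\|_*$. Also $\langle\Lambda_i,f\rangle=(Af(L))_i$. Call a random vector $u$, depending on $N$, **negligible** if $\|u\|_*\to0$.

**The limit equation.** Let $\kappa=1+\beta B$. Then $\mathrm{Id}+\Omega_\sigma/\kappa$ is a Markov kernel, and $\Phi(\sigma)=\sigma(\mathrm{Id}+\Omega_\sigma/\kappa)$ is a Lipschitz map from $M_1$ to itself. Equation (1) is equivalent to
$$\Pi(t)=e^{-\kappa t}\Pi_0+\int_0^t\kappa e^{-\kappa(t-s)}\Phi(\Pi(s))\,ds,$$
which has a unique $M_1$-valued solution by Picard iteration.

Taking $f=\mathbf 1_{[0,n]}$ in (1) gives
$$\Pi(t)((n,\infty))=e^{-t}\Pi_0((n,\infty))+\beta\int_0^te^{-(t-s)}\Psi(\Pi(s),n)\,\Pi(s)(\{n\})\,ds .$$
Summing over $n\ge0$ yields $\langle\Pi(t),I\rangle=\beta$. Hence $\langle\Pi,\Omega_\Pi I\rangle=\beta-\beta=0$, and (1) also holds for $f=I$.

### Step 1. The noise is small

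Let $r_j=\sum_{k\sim j}L_k\,p_{kj}(L)$ be the mean rate at which balls arrive in urn $j$. For $f$ with $|\nabla f|\le1$, define the vector $W^f(t)$, which is linear in $f$, by
$$Af(L(t))=Af(L(0))+\int_0^tA\bigl(r\,\nabla f(L)+f(0)-f(L)\bigr)\,ds+W^f(t).\tag{2}$$

**Lemma 1.** *We have $\sup_{t\le T}\|L(t)^2\|_*\le C$ and $\bigl\|\sup_{t\le T}|W^f(t)|\bigr\|_*\le Ch^{-1/2}$.*

*Proof.* Let $\mathcal G$ be the generator of $L$. In state $\ell$, let $Z_{kj}$ be the number of balls that a ring of $k$ sends to $j$. It is binomial with parameters $(\ell_k,p_{kj})$ if $k\sim j$, and zero otherwise. Put
$$q_j=\sum_{k\sim j}\ell_k^2\,p_{kj},\qquad\text{so that}\qquad q\le B\,A(\ell^2).$$

*Second moment.* Since $Z_{kj}^2\le\ell_kZ_{kj}$,
$$\mathcal G\ell_j^2\le\sum_{k\sim j}(2\ell_j\ell_k+\ell_k^2)\,p_{kj}\le B\ell_j^2+2q_j .$$
Gronwall's inequality gives $\|L(t)^2\|_*\le e^{3Bt}\|L(0)^2\|_*$. In particular $q$, evaluated at $L(t)$, satisfies $\|q\|_*\le C$ for $t\le T$.

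*Drift.* For $z\in\mathbb N$,
$$|f(x+z)-f(x)-z\nabla f(x)|\le2(z-1)^+\le z(z-1).$$
So $\mathcal Gf(\ell_j)$ differs from $r_j\nabla f(\ell_j)+f(0)-f(\ell_j)$ by at most
$$\sum_{k\sim j}\mathbb E\,Z_{kj}(Z_{kj}-1)\le\sum_{k\sim j}\ell_k^2p_{kj}^2\le Bq_j/h.$$
Thus $\mathbb E\sup_{t\le T}|W_i^f-M_i|\le C/h$, where $M_i$ is the Dynkin martingale of $(Af(L))_i$, started at 0.

*Martingale.* A ring of $k$ changes $(Af(\ell))_i$ by at most
$$\Delta_k=\frac1h\sum_{j\sim i}\bigl(\ell_k\mathbf 1_{j=k}+Z_{kj}\bigr)\le\frac{2\ell_k}h .$$
So the predictable quadratic variation of $M_i$ grows at rate at most
$$\sum_k\mathbb E\Delta_k^2\le\sum_k\frac{2\ell_k}{h}\,\mathbb E\Delta_k=\frac2h\bigl(A(\ell^2+q)\bigr)_i .$$
Doob's inequality gives $\mathbb E\sup_{t\le T}M_i(t)^2\le C/h$. ∎

### Step 2. An integral inequality

Define
$$m=AL,\qquad v_i=\|\Lambda_i-\Pi\|_{\rm tv},\qquad D=\max(v,|m-\beta|).$$
The theorem says that $\sup_{t\le T}D(t)$ is negligible.

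**Lemma 2.** *Let $c=(2\beta+1)B$. There is a negligible $R\ge0$ such that, almost surely, for all $t\le T$,*
$$D(t)\le R+c\int_0^t\bigl(D+AD+A^2(Lv)\bigr)\,ds.\tag{3}$$

*Proof.* The error in the arrival rate is
$$\rho_j:=r_j-\beta\Psi(\Pi,L_j)=\frac1h\sum_{k\sim j}L_k\bigl(hp_{kj}(L)-\Psi(\Pi,L_j)\bigr)+(m_j-\beta)\Psi(\Pi,L_j).$$
By (H2),
$$|\rho|\le\varepsilon_Nm+B\,A(Lv)+BD.\tag{4}$$

Let $f$ be $I$ or the indicator of a finite set. Subtracting (1) from (2) gives
$$\langle\Lambda_i(t)-\Pi(t),f\rangle=\langle\Lambda_i(0)-\Pi_0,f\rangle+W^f_i(t)+\int_0^t\Bigl(\langle\Lambda_i-\Pi,\Omega_\Pi f\rangle+\bigl(A(\rho\,\nabla f(L))\bigr)_i\Bigr)ds .$$
Since $|\beta\Psi\nabla f|\le\beta B$ and $|\langle\Lambda_i-\Pi,f\rangle|\le D_i$, the integrand has absolute value at most $(2\beta B+1)D_i+(A|\rho|)_i$.

Put $n=\lceil h^{1/4}\rceil$. Markov's inequality gives $\Pi([n,\infty))\le\beta/n$, so
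$$v_i\le\frac\beta n+\max_{S\subset\{0,\dots,n-1\}}\bigl(\Pi(S)-\Lambda_i(S)\bigr).$$
Take the maximum over $f=I$ and the indicators of these sets $S$. By (4) and the linearity of $W^f$, we obtain (3) with
$$R=D(0)+\frac\beta n+\sup_{t\le T}|W^I|+\sum_{x<n}\sup_{t\le T}|W^{\mathbf 1_{\{x\}}}|+\varepsilon_N\int_0^TAm\,ds .$$
Lemma 1 gives $\|R-D(0)\|_*\le C(h^{-1/4}+\varepsilon_N)$.

It remains to check $D(0)$. By (H3), $v(0)$ is negligible. For $y>0$, write $I=(I\wedge y)+(I-y)^+$ and use $(I-y)^+\le I^2/y$ to get
$$\|m(0)-\beta\|_*\le y\|v(0)\|_*+C/y+\mathbb E\langle\Pi_0,(I-y)^+\rangle .$$
Let $N\to\infty$ and then $y\to\infty$. The last term vanishes by dominated convergence, so $D(0)$ is negligible. ∎

### Step 3. Halving the error

Put
$$\lambda=2c(\beta+3),\qquad X=\sup_{t\le T}e^{-\lambda t}D(t).$$
Note that $X\le1+\beta+F_N$, so $\|X\|_*$ is finite.

**Lemma 3.** *Let $a>0$ be a constant. If $U=((X\wedge1)-a)^+$ is negligible, then so is $Y=(X-a/2)^+$.*

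*Proof.* For $s\le T$ we have both $v(s)\le1$ and $v(s)\le e^{\lambda s}(X\wedge1)\le e^{\lambda s}(a+U)$. Hence
$$v(s)\le b(s)+e^{\lambda T}U,\qquad\text{where } b(s)=\min(1,ae^{\lambda s}).$$
Since $b(s)$ is a scalar and $AL=m\le\beta+D$, at time $s$ we have
$$A(Lv)\le b(s)(\beta+D)+e^{\lambda T}A(LU)\le\beta ae^{\lambda s}+D+e^{\lambda T}A(LU).\tag{5}$$
As $0\le U\le1$, Cauchy–Schwarz and Lemma 1 give $\|L(s)U\|_*\le C\|U\|_*^{1/2}$. Therefore
$$R'=R+c\,e^{\lambda T}\int_0^TA^2(L(s)U)\,ds$$
is negligible.

Insert (5) in (3) and use $D(s)\le e^{\lambda s}X$:
$$D(t)\le R'+c\,(X+2AX+\beta a)\int_0^te^{\lambda s}\,ds .$$
Multiply by $e^{-\lambda t}$, take the supremum over $t\le T$, and use $X\le Y+a/2$:
$$X\le R'+\frac{X+2AX+\beta a}{2(\beta+3)}\le R'+\frac{Y+2AY}{6}+\frac a2 .$$
Thus $Y\le R'+(Y+2AY)/6$, and so $\|Y\|_*\le\|R'\|_*+\frac12\|Y\|_*$. It follows that $\|Y\|_*\le2\|R'\|_*\to0$. ∎

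**Proof of the theorem.** The hypothesis of Lemma 3 holds for $a=1$, since then $U=0$. Its conclusion for $a$ implies its hypothesis for $a/2$. By induction, $(X-2^{-k})^+$ is negligible for every fixed $k\ge1$, so $\limsup_N\|X\|_*\le2^{-k}$. Hence $X$ is negligible, and so is $\sup_{t\le T}D(t)\le e^{\lambda T}X$. ∎

## 3. Complements

This section is not needed for the theorem. We first recover the consequences drawn in [1, Theorem 3].

**Corollary.** *Assume (H1)–(H3).*

1. *We have $\mathbb E\sup_{t\le T}\|\frac1N\sum_j\delta_{L_j(t)}-\Pi(t)\|_{\rm tv}\to0$.*
2. *Suppose $\Pi_0$ is deterministic. Let $Q$ be the law on $[0,T]$ of the McKean–Vlasov process, that is, the Markov chain with initial law $\Pi_0$ and generators $\Omega_{\Pi(t)}$. Let $J$ be a fixed finite set of urns such that $(L_j(0))_{j\in J}$ converges in law to $\Pi_0^{\otimes J}$. Then the law of $(L_j)_{j\in J}$ on $[0,T]$ converges to $Q^{\otimes J}$ in total variation.*

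*Proof.* Part 1 follows from the theorem and the identity $\sum_j\delta_{L_j}=\sum_i\Lambda_i$.

For part 2, let $S_k=\sum_{j\in J}Z_{kj}$. Call a ring of $k$ *exceptional* if $S_k\ge2$, or if $k\in J$ and $S_k\ge1$. In state $\ell$, both the rate of exceptional rings and the mean rate at which they bring balls into $J$ are at most
$$\eta(\ell)=\sum_k\mathbb E\,S_k(S_k-1)+\sum_{k\in J}\mathbb E\,S_k .$$
Each $S_k$ is binomial with $\ell_k$ trials and success probability at most $|J|B/h$. At most $|J|h$ urns $k$ have a neighbour in $J$. Lemma 1 therefore gives $\mathbb E\,\eta(L(t))=O(1/h)$, uniformly for $t\le T$.

Non-exceptional rings add one ball to $j\in J$ at a rate in $[r_j-\eta,r_j]$ and empty $j$ at a rate in $[1-\eta,1]$, leaving the rest of $J$ unchanged. So the jump rates of $(L_j)_{j\in J}$ differ from those of the product chain in the same state by at most
$$\gamma=\sum_{j\in J}|\rho_j|+(2|J|+1)\eta$$
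in total.

Couple the initial states maximally. Until the two processes separate, let them make each jump together at the smaller of their two rates. They separate by time $T$ with probability at most $o(1)+\int_0^T\mathbb E\gamma\,dt$. This tends to zero by (4), the theorem, and the bound $\|Lv\|_*\le C\|v\|_*^{1/2}$. ∎

**The initial conditions.** The convergence assumed in (H3), and that assumed in part 2 of the corollary, are both part of the respective conclusions at $t=0$. Neither follows from translation invariance of $L(0)$ together with convergence at vertex 1.

For (H3), let $4\mid N$ and join $i$ to $j$ when $i-j$ is odd. Start from a uniformly random rotation of $(1,0,1,2,1,0,1,2,\dots)$, and set $\Pi_0=\Lambda_1(0)$. One of $\Lambda_1(0)$ and $\Lambda_2(0)$ is $\delta_1$, and the other is $(\delta_0+\delta_2)/2$. Both have mean 1, yet $\|\Lambda_2(0)-\Pi_0\|_{\rm tv}=1$. This is why the invariance in [1] must be read jointly with $\Pi_0$.

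For part 2, take the complete graph with $N$ even and a uniformly random rotation of $(0,2,0,2,\dots)$. Then (H3) holds, but $L_1(0)=L_3(0)$. So the initial independence in part 2, which is not stated in [1, Theorem 3], is needed there too.
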